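\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The range of local universality]{The range of local universality for roots of Kac polynomials}
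\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_n$ be a polynomial of degree $n$ with i.i.d.\ centered coefficients. Local universality says that boundedly many roots near a point of the unit circle behave like the zeros of a Gaussian analytic function. We determine how many roots do so simultaneously. For coefficients with a continuous density, six moments and non-zero fourth cumulant, the joint law of all the roots within distance $R/n$ of a typical point approaches the law of the Gaussian zeros in total variation if and only if $R=o(n^{2/3})$. The same threshold holds for discrete coefficients, such as random signs. Below it, the roots can be coupled with Gaussian zeros to any polynomial precision. Above it, no coupling has precision $n^{-1/3-\eps}$ in units of $1/n$. We also find the critical exponent for every coefficient law of finite variance.
\end{abstract}

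\maketitle

\section{Introduction}
\noindent
Let $\xi$ be a real or complex random variable with $\E[\xi]=0$ and $\E[|\xi|^2]=1$. From independent copies $\xi_0,\ldots,\xi_n$ of $\xi$ we form the Kac polynomial
\[
f_n(z)=\sum_{k=0}^n \xi_k z^k .
\]
Most of its roots lie at distance of order $1/n$ from the unit circle~\cite{ET,IZ}. To look at them on this scale, fix $\zeta=e^{i\theta}$ with $\theta\in(0,\pi)$, write $t_k=k/n$, and put
\[
F_n(z)=\frac1{\sqrt n}f_n\big(\zeta e^{z/n}\big)=\frac1{\sqrt n}\sum_{k=0}^n\xi_k\zeta^ke^{zt_k},
\qquad
G(z)=\int_0^1e^{zt}\dd B(t),
\]
where $B$ is a complex Brownian motion with $\E|B(1)|^2=1$. Tao and Vu~\cite{TV} showed that the local correlations of the zeros of $F_n$ are asymptotically independent of the law of $\xi$. Michelen and Yakir~\cite{MY} gave a short proof that, in every fixed disk, these correlations converge to those of the zeros of the Gaussian analytic function $G$.

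Such theorems describe a bounded number of roots at a time, through continuous test functions. At the other extreme, the full set of $n$ roots determines the coefficients up to a common factor, so it is not universal at all. In this paper we find where, between these two extremes, universality ends.

\subsection{The threshold \texorpdfstring{$n^{2/3}$}{n\^{}(2/3)}}
Let $\D_R=\{|z|<R\}$, where $R=R_n\ge1$ may grow with $n$. For an entire function $g$, let $\cZ_R(g)$ be the multiset of its zeros in $\D_R$ (empty if $g\equiv0$). For large $R$, the set $\cZ_R(G)$ has about $R/\pi$ points. The fourth cumulant of $\xi$ is
\[
\kappa_{2,2}=\E|\xi|^4-2-|\E\xi^2|^2 ,
\]
which equals $\E\xi^4-3$ for real $\xi$. We call $\xi$ \emph{regular} if its law dominates a positive multiple of length measure on some segment, or of area measure on some disk. Every law with a continuous density on $\R$ or on $\C$ is regular.

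\begin{theorem}\label{thm:tv}
Suppose that $\xi$ is regular, $\E|\xi|^6<\infty$, $\kappa_{2,2}\ne0$ and $\theta\ne2\pi/3$. Then
\[
\TV\big(\cZ_R(F_n),\cZ_R(G)\big)\xrightarrow{n\to\infty}0\qquad\text{if and only if}\qquad R=o(n^{2/3}).
\]
If $R/n^{2/3}\to\infty$, then this distance tends to $1$.
\end{theorem}
\noindent
Here $\TV$ is the total variation distance between the laws. Thus \emph{every} event concerning a window of $o(n^{2/3})$ roots has, up to $o(1)$, its Gaussian probability. This covers at once the exact number of roots in any set, the smallest and largest gaps, and the distance from the roots in the window to the unit circle. In a much larger window, a single sample of the roots reveals that the coefficients are not Gaussian.

For discrete coefficients the total variation distance cannot tend to $0$, but the threshold persists. For finite multisets $\Lambda,\Lambda'$, let $d_\infty(\Lambda,\Lambda')$ be the least $\eps$ such that some bijection $\Lambda\to\Lambda'$ moves each point by at most $\eps$; it is infinite if the cardinalities differ. We say that the roots \emph{can be matched in $\D_R$ to precision $\eps=\eps_n$} if there are couplings of $F_n$ and $G$ for which
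\[
\P\big(d_\infty(\cZ_R(F_n),\cZ_R(G))\le\eps\big)\xrightarrow{n\to\infty}1 .
\]

\begin{theorem}\label{thm:discrete}
Suppose that $\E|\xi|^6<\infty$, $\kappa_{2,2}\ne0$ and $\theta/\pi$ is irrational. Fix any $A>1/3$. The roots can be matched in $\D_R$ to precision $n^{-A}$ if and only if $R=o(n^{2/3})$.
\end{theorem}
\noindent
Theorem~\ref{thm:discrete} applies in particular to Littlewood polynomials, where $\xi=\pm1$.

\subsection{General coefficients}
Let $\kappa_{a,b}$ be the joint cumulant of $a$ copies of $\xi$ and $b$ copies of $\bar\xi$. Its \emph{order} is $a+b$, and we call it \emph{visible} if $\zeta^{a-b}=1$. We call a real number $p\ge2$ \emph{admissible} if $\E|\xi|^p<\infty$ and all visible cumulants with $3\le a+b<1+p/2$ vanish.

\begin{theorem}\label{thm:upper}
Let $p>2$ be admissible and let $R=o(n^{1-2/p})$.
\begin{enumerate}[\rm(a)]
\item If $\xi$ is regular, then $\TV(\cZ_R(F_n),\cZ_R(G))\to0$.
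\item If $\theta/\pi$ is irrational, then for every $A$ the roots can be matched in $\D_R$ to precision $n^{-A}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $p>2$ and $A>\frac12-\frac1p$. Couple $F_n$ and $G$ in any way, and let $\mathcal E_n$ be the event $\{d_\infty(\cZ_R(F_n),\cZ_R(G))\le n^{-A}\}$.
\begin{enumerate}[\rm(a)]
\item Suppose that $p=2r-2$ is admissible and some visible cumulant of order $r$ is non-zero. If $R/n^{1-2/p}\to\infty$, then $\P(\mathcal E_n)\to0$.
\item Suppose that $p=6$ is admissible and $\kappa_{2,2}\ne0$. If $\P(\mathcal E_n)\to1$, then $R=o(n^{2/3})$.
\item Suppose that $\E|\xi|^p=\infty$. If $R\ge n^\beta$ with $\beta>1-2/p$, then $\liminf\P(\mathcal E_n)=0$.
\end{enumerate}
\end{theorem}
\noindent
No cumulant of order three is visible unless $\theta=2\pi/3$, and $1-\TV$ is the largest probability of equality under a coupling. Hence Theorems~\ref{thm:tv} and~\ref{thm:discrete} follow by taking $p=6$. The two theorems also give the critical exponent in general.

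\begin{corollary}\label{cor:exponent}
Suppose that $\xi$ is regular or that $\theta/\pi$ is irrational. Let $p_c\in[2,\infty]$ be the supremum of the admissible $p$, and put $\beta_c=1-2/p_c$. Let $R=n^\beta$ with $0<\beta<1$, and fix $A\ge1/2$. The roots can be matched in $\D_R$ to precision $n^{-A}$ if $\beta<\beta_c$, and cannot if $\beta>\beta_c$. For regular $\xi$, the same dichotomy holds for convergence in total variation.
\end{corollary}
\noindent
Indeed, if $p_c<\infty$ then either $\E|\xi|^p=\infty$ for all $p>p_c$, or $p_c=2r-2$ as in Theorem~\ref{thm:lower}(a). For example, a real law with four moments and $\E\xi^3\ne0$ has $\beta_c=1/2$ at $\theta=2\pi/3$. If $\E|\xi|^p=\infty$ for some $p<6$, then $\beta_c<2/3$. So Theorem~\ref{thm:tv} needs both the excluded angle and the moment exponent six.

\subsection{Real roots and roots of unity}
We do not treat the points $\zeta=\pm1$, where real coefficients lead to a different limit. For non-regular $\xi$ we also leave open whether Theorem~\ref{thm:upper}(b) holds at roots of unity. Our proof couples the functions themselves, and that can be impossible there: for random signs and $\zeta=i$, the value $F_n(0)$ lies in the lattice $n^{-1/2}\Z[i]$.

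\subsection{Previous results and other related works}
The theorems of~\cite{TV,DNV,NV} compare $k$-point correlations, for fixed $k$, against smooth test functions, with error $n^{-c}$. Under a second moment assumption, convergence in law of the zeros in bounded windows is proved in~\cite{MY,KKM}. Finer statistics have been treated one at a time: the minimum modulus~\cite{CN}, the roots closest to the circle~\cite{CNYZ}, and the separation between roots~\cite{MYsep}. These three results concern the whole circle, so they neither contain ours nor follow from them. The fourth cumulant is known to enter the variance of global root counts~\cite{BCP,DNN,Kaw}. Couplings based on strong approximation of partial sums, as in~\cite{DPSZ}, give errors no smaller than $n^{-1/2}$ in our normalization. We know of no earlier total variation universality theorem for the roots in a growing window. The question is in the spirit of Jiang's theorem~\cite{Jiang} on how many entries of a random orthogonal matrix are jointly Gaussian.

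The exponent $2/3$ has a simple explanation. The values of $F_n$ on $\D_R$ carry roughly the same information as the normalized sums of $\xi_k\zeta^k$ over $R$ consecutive blocks of length $n/R$. The oscillation of $\zeta^k$ removes the third cumulants of these sums, and their fourth cumulants have order $R/n$. The empirical kurtosis of $R$ samples fluctuates by $R^{-1/2}$. The two quantities balance at $R=n^{2/3}$.

To prove universality we therefore need a central limit theorem in dimension almost $n^{2/3}$, at resolution $n^{-A}$, for possibly discrete summands. For comparison, the entropic bound of Bubeck and Ganguly~\cite{BG} assumes a spectral gap and reaches dimension $o(n^{1/2})$. We replace the coefficients one residue class at a time, and use the other classes to smooth the test function. The key point is that the derivatives of the smoothed function have bounded Hilbert--Schmidt norm, whatever the resolution. For the converse, the difficulty is that we see only the roots and not the values of $F_n$. We show that the roots determine $F_n$ up to a bounded analytic multiplier, and that no such multiplier can imitate the kurtosis.

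Several ingredients are borrowed. The direct comparison of $F_n$ with $G$ follows~\cite{MY}. Bounding characteristic functions by repeated differencing goes back to~\cite{KS,CN}. Fisher information bounds for sums appear in~\cite{BCG}, Hilbert--Schmidt bounds in higher-order Gaussian approximation in~\cite{Fathi}, and interpolation with a cumulant expansion in~\cite{LP}. Regularity is Doeblin's condition, used for random polynomials in~\cite{BCP}.

\section{Proof of Theorem~\ref{thm:upper}}
\noindent
Throughout the paper $n$ is large, and \emph{with high probability} means with probability tending to $1$. Constants $C,c>0$ may depend on the law of $\xi$, on $\theta$ and on other fixed parameters, but not on $n$ or $R$. If $\xi$ is regular we may write
\begin{equation}\label{eq:split}
\xi_k=\xi_k'+\mathsf b_k\,v\,U_k .
\end{equation}
Here $v\in\C\setminus\{0\}$ is fixed, the pairs $(\xi'_k,\mathsf b_k)\in\C\times\{0,1\}$ are i.i.d.\ with $\P(\mathsf b_k=1)>0$, and the $U_k$ are i.i.d.\ uniform on $[0,1]$ and independent of these pairs. For an entire function $g$ put
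\[
g^*(z)=e^{-\max(\Re z,0)}g(z),\qquad\|g\|_R=\sup_{\D_R}|g^*| .
\]
Integrals against $B$ of smooth functions are defined pathwise, by parts. This gives
\begin{equation}\label{eq:Gbound}
|(G^{(j)})^*(z)|\le C_j(1+|z|)\max_{[0,1]}|B|\qquad(z\in\C).
\end{equation}
The main step is to couple the functions.

\begin{lemma}\label{lem:coupling}
Under the assumptions of either part of Theorem~\ref{thm:upper}, for every $A$ there is a coupling under which $\|F_n-G\|_R\le n^{-A}$ with high probability.
\end{lemma}
\noindent
By enlarging $R$, we may assume in the proof that $R\ge n^{1/2-1/p}$. Let $q=\lceil p\rceil$, and fix a prime $s>q$ which does not divide the order of $\zeta$, if that order is finite. Then $\zeta^{js}=1$ only when $\zeta^j=1$. The letter $\cK$ denotes a residue class modulo $s$ in $\{0,\ldots,n\}$.

\subsection{Slowly varying functions}
Let $L=\lceil\log^2n\rceil$. Put $R_t=R$ for $t\in[L/R,1-L/R]$, and $R_t=RL$ for the other $t\in[0,1]$. Since $R$ is at least a power of $n$, for each fixed $j>0$ we have
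\begin{equation}\label{eq:Rt}
\int_0^1R_t^j\dd t\le CR^j,\qquad\sum_{k=0}^nR_{t_k}^j\le CnR^j .
\end{equation}
Call $h=h_n:[0,1]\to\C$ \emph{tame} if there is a constant $K$ such that $\|h^{(m)}\|_\infty\le n^K(qR)^m$ for all $m\ge0$. We write $O(n^{-\infty})$ for an error smaller than every power of $n$.

\begin{claim}\label{cl:tame}
Let $h$ be tame, and fix $\omega$ with $|\omega|=1$ and $\omega^s\ne1$. Up to additive errors $O(n^{-\infty})$,
\begin{enumerate}[\rm(i)]
\item $|h(t)|^2\le CR_t\int_0^1|h|^2$ for all $t\in[0,1]$;
\item $\|h'\|_\infty\le CRL\|h\|_\infty$;
\item $\big|\sum_{k\in\cK}\omega^kh(t_k)\big|+\big|\sum_{k\in\cK}h(t_k)-\frac ns\int_0^1h\big|\le C\|h\|_\infty$.
\end{enumerate}
\end{claim}
\begin{proof}
On an interval $I\subset[0,1]$ of length $L/(10qR)$, a Taylor polynomial $P$ of degree less than $L$ approximates $h$ in $C^1(I)$ with error $O(n^{-\infty})$. Expanding in the Legendre polynomials $P_j$ gives
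\[
|P(t)|^2\le\frac1{|I|}\sum_{j<L}(2j+1)P_j(x)^2\int_I|P|^2 ,
\]
where $x\in[-1,1]$ corresponds to $t\in I$. We always have $|P_j(x)|\le1$. If $t\in[L/R,1-L/R]$, we center $I$ at $t$ and use $(2j+1)P_j(0)^2\le C$ instead. This proves (i). Markov's inequality $\max_I|P'|\le 2L^2|I|^{-1}\max_I|P|$ proves (ii).

For (iii), apply summation by parts $M$ times to the first sum, and the Euler--Maclaurin formula of order $M$ to the second. Both expressions are at most
\[
C_M\Big(\sum_{j<M}n^{-j}\|h^{(j)}\|_\infty+n^{1-M}\|h^{(M)}\|_\infty\Big).
\]
Each derivative of $h$ is tame, so we may iterate (ii). Since $RL/n\le n^{-1/p}$, any fixed $M>p$ gives the result.
\end{proof}

\subsection{Smoothing}
Partition $[0,1]$ into $J=\lceil n^{1-1/p}\rceil$ intervals of equal length, and fix an integer $D$. Let $(\phi_\nu)$ be the real orthonormal system in $L^2[0,1]$ formed by the rescaled Legendre polynomials of degree less than $D$ on these intervals. Let $\Pi$ be the orthogonal projection onto its span.

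\begin{claim}\label{cl:fisher}
Fix $K_1>0$. Let $I$ be one of the intervals, and let $Z\in\C^D$ have coordinates
\[
Z_\nu=\frac1{\sqrt n}\sum_{k\in\cK}\xi_k\zeta^k\phi_\nu(t_k),
\]
where $\phi_\nu$ ranges over the functions supported on $I$. Let $\gamma$ be an independent standard Gaussian vector in $\C^D$. Then the density $\varrho$ of $Z+n^{-K_1}\gamma$ satisfies $\int|\nabla\varrho|^2/\varrho\le C$.
\end{claim}
\begin{proof}
Let $k_1<\dots<k_m$ be the elements of $\cK$ with $t_k\in I$, so that $m\asymp n^{1/p}$, and let $\omega=\zeta^s$. For $y\in\C^D$ we have
\[
\sum_\nu y_\nu Z_\nu=\sum_{j=1}^m\xi_{k_j}\,\omega^jP(j/m),
\]
where $P$ is a polynomial of degree less than $D$ with $\|P\|:=\max_{[0,1]}|P|\asymp|y|/\sqrt m$. For every polynomial $P$ of degree less than $D$,
\begin{equation}\label{eq:energy}
\sum_{j\le m/2}\big(\Re\,\omega^jP(j/m)\big)^2\ge cm\|P\|^2 .
\end{equation}
Indeed, $2(\Re w)^2=|w|^2+\Re (w^2)$, and the second term contributes $O(\|P\|^2)$ by summation by parts, since $\omega^2\ne1$. We first show that
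\begin{equation}\label{eq:char}
\big|\E\, e^{i\Re\sum y_\nu Z_\nu}\big|\le\exp\big(-c\min(|y|^2,\sqrt m)\big)\qquad\text{for }|y|\le n^{2K_1}.
\end{equation}
If $\xi$ is regular, then \eqref{eq:split} gives $|\E e^{i\Re(w\xi)}|\le\exp(-c\min(1,(\Re vw)^2))$. Now \eqref{eq:char} follows from \eqref{eq:energy} and the inequality $\sum_j\min(1,x_j^2)\ge\sum_jx_j^2/\max(1,\max_jx_j^2)$.

Suppose instead that $\theta/\pi$ is irrational. Let $\|x\|_{\R/\Z}$ be the distance from $x$ to $\Z$, and let $\tilde\xi$ be an independent copy of $\xi$. Then
\[
|\E e^{i\Re(w\xi)}|^2\le\exp\big(-8\,\E\|\Re(w(\xi-\tilde\xi))/2\pi\|_{\R/\Z}^2\big),
\]
and $c\le|\xi-\tilde\xi|\le C$ with positive probability. It is therefore enough to prove that, whenever $\|P\|\le m^C$, the numbers $x_j=\Re\,\omega^jP(j/m)$ satisfy
\begin{equation}\label{eq:torus}
\sum_{j\le m}\|x_j\|_{\R/\Z}^2\ge c\min(m\|P\|^2,\sqrt m).
\end{equation}
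For $\|P\|\le1/2$ this is \eqref{eq:energy}. Otherwise, fix an integer $d\ge1$ for which $\lambda=|\omega^d-1|>0$ is small. The difference $x_{j+d}-x_j$ has the same form as $x_j$, with $P$ replaced by $TP(x)=\omega^dP(x+d/m)-P(x)$. For large $m$ we have $\frac\lambda2\|P\|\le\|TP\|\le2\lambda\|P\|$. Let $l$ be the first integer with $\|T^lP\|\le1/2$. Then $\|T^lP\|\ge\lambda/4$, and $4^l\le\sqrt m$ if the constant $\lambda$ was chosen small enough. By \eqref{eq:energy} and the triangle inequality,
\[
cm\lambda^2\le\sum_{j\le m/2}\|\Re\,\omega^jT^lP(j/m)\|_{\R/\Z}^2\le4^l\sum_{j\le m}\|x_j\|^2_{\R/\Z}.
\]
This proves \eqref{eq:torus}, and hence \eqref{eq:char}.

For $|y|>n^{2K_1}$ the characteristic function of $n^{-K_1}\gamma$ is at most $e^{-c|y|}$. So $|\hat\varrho(y)|\le C\exp(-c|y|^c)$ for all $y$, and each derivative of $\varrho$ is bounded uniformly in $n$. Let $Q_x$ be the unit ball around $x$. Taylor's formula and $\varrho\ge0$ give $|\nabla\varrho(x)|^2\le C\varrho(x)\|\varrho\|_{C^2(Q_x)}$. Interpolating between $L^1(Q_x)$ and a high derivative (the Gagliardo--Nirenberg inequality), we get for every $\tau\in(0,1)$
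\[
\frac{|\nabla\varrho(x)|^2}{\varrho(x)}\le C_\tau\Big(\int_{Q_x}\varrho\Big)^{1-\tau}.
\]
Since $\E|Z|^2\le C$, we have $\int(1+|x|^2)(\int_{Q_x}\varrho)\dd x\le C$. For small $\tau$, H\"older's inequality finishes the proof.
\end{proof}

Let $\cN$ be an $n^{-A-2}$-net of $\D_R$ whose size is polynomial in $n$. Give $V=\C^{\cN}$ its Euclidean norm, and define
\[
E(t)=\big(e^{zt-\max(\Re z,0)}\big)_{z\in\cN},\qquad X_\cK=\frac1{\sqrt n}\sum_{k\in\cK}\xi_k\zeta^kE(t_k),\qquad\Gamma=\int_0^1E(t)\dd B(t).
\]
The restrictions of $F_n^*$ and $G^*$ to $\cN$ are $X=\sum_\cK X_\cK$ and $\Gamma$. Note that $|E^{(m)}(t)|\le|\cN|^{1/2}R^m$. A \emph{test function} is a smooth $\Phi:V\to[0,1]$ whose derivatives of orders $1,\ldots,q+1$ have operator norm at most $n^K$, where $K$ is an arbitrary constant. For $e\in V$, we write $\partial_eu(x)$ and $\bar\partial_eu(x)$ for the two Wirtinger derivatives of $w\mapsto u(x+we)$ at $w=0$.

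\begin{claim}\label{cl:smooth}
Let $\Phi$ be a test function. Let $W_1,\ldots,W_{s-1}$ be independent, each distributed as some $X_\cK$ or as $\Gamma/\sqrt s$, and put $u(x)=\E\,\Phi(x+W_1+\dots+W_{s-1})$. For $1\le j=a+b\le q$, the function $h_{a,b}(t)=\partial_{E(t)}^a\bar\partial_{E(t)}^bu(x)$ is tame, and uniformly in $x\in V$,
\[
|h_{a,b}(t)|\le CR_t^{j/2},\qquad\int_0^1|h_{a,b}(t)|\dd t\le CR^{(j-1)/2}.
\]
\end{claim}
\begin{proof}
We have $h_{a,b}(t)=H(t,\ldots,t)$, where
\[
H(\tau_1,\ldots,\tau_j)=\partial_{E(\tau_1)}\cdots\partial_{E(\tau_a)}\bar\partial_{E(\tau_{a+1})}\cdots\bar\partial_{E(\tau_j)}u(x).
\]
The bounds on $E^{(m)}$ show that $H$ is tame in each variable and that $h_{a,b}$ is tame. We will prove
\begin{equation}\label{eq:HS}
\|H\|_{L^2([0,1]^j)}\le C .
\end{equation}
Given this, Claim~\ref{cl:tame}(i) in all $j$ variables gives the pointwise bound. Applied in only $j-1$ variables, it gives
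\[
|H(t,\ldots,t)|\le CR_t^{(j-1)/2}\,\|H(t,\cdot)\|_{L^2([0,1]^{j-1})}+O(n^{-\infty}).
\]
The integral bound then follows from Cauchy--Schwarz and \eqref{eq:Rt}.

To prove \eqref{eq:HS}, put $E_\nu=\int_0^1E\phi_\nu$, so that $\Pi E=\sum_\nu E_\nu\phi_\nu$. As $R/J\le n^{-1/p}$, we have $\sup_t|E-\Pi E|\le C|\cN|^{1/2}n^{-D/p}$. For each $i$ let $W_i'=\sum_\nu Z_{i,\nu}E_\nu$, where
\[
Z_{i,\nu}=\frac1{\sqrt n}\sum_{k\in\cK}\xi_k\zeta^k\phi_\nu(t_k)+n^{-K_1}\gamma_{i,\nu}\qquad\text{or}\qquad Z_{i,\nu}=\frac1{\sqrt s}\int_0^1\phi_\nu\dd B,
\]
according to the type of $W_i$. Here we use the coefficients or the Brownian motion that define $W_i$, and the $\gamma_{i,\nu}$ are independent standard complex Gaussians. Then $\E|W_i-W_i'|\le C|\cN|^{1/2}(n^{-D/p}+n^{-K_1})$. Define $H'$ like $H$, with $W_i'$ and $\Pi E$ in place of $W_i$ and $E$. If the constants $D$ and $K_1$ are large enough, then $\|H-H'\|_\infty\le1$.

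Let $\varrho_i$ be the density of $Z_i=(Z_{i,\nu})_\nu$, and let $S_{i,\nu}=(\partial\log\varrho_i/\partial z_\nu)(Z_i)$. These variables are centered, and those belonging to different intervals are independent. By Claim~\ref{cl:fisher}, or directly in the Gaussian case, the covariance matrix of $(S_{i,\nu})_\nu$ therefore has operator norm at most $C$. Write $H'=\sum c_{\nu_1\ldots\nu_j}\,\phi_{\nu_1}\otimes\dots\otimes\phi_{\nu_j}$. Integrating by parts once in each of $Z_1,\ldots,Z_j$ gives
\[
c_{\nu_1\ldots\nu_j}=(-1)^j\,\E\Big[\Phi\Big(x+\sum_iW_i'\Big)\,S_{1,\nu_1}\cdots S_{a,\nu_a}\bar S_{a+1,\nu_{a+1}}\cdots\bar S_{j,\nu_j}\Big].
\]
By independence, the covariance matrix of the products $S_{1,\nu_1}\cdots\bar S_{j,\nu_j}$ is a tensor product of $j$ matrices of bounded norm. Since $|\Phi|\le1$,
\[
\sum|c_{\nu_1\ldots\nu_j}|^2\le\E\Big|\sum\bar c_{\nu_1\ldots\nu_j}S_{1,\nu_1}\cdots\bar S_{j,\nu_j}\Big|\le C\Big(\sum|c_{\nu_1\ldots\nu_j}|^2\Big)^{1/2}.
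\]
Hence $\|H'\|_{L^2}\le C$, which proves \eqref{eq:HS}.
\end{proof}

\subsection{Coupling the functions}
Put $\Delta=\big(n(R/n)^{p/2}\big)^{1/2}$. The assumption $R=o(n^{1-2/p})$ says precisely that $\Delta\to0$.

\begin{claim}\label{cl:compare}
For every test function $\Phi$ we have $|\E\Phi(X)-\E\Phi(\Gamma)|\le C(\Delta+RL/n)$.
\end{claim}
\begin{proof}
The vector $\Gamma$ has the law of a sum of $s$ independent copies of $\Gamma/\sqrt s$. We replace the $X_\cK$ by these copies one at a time. It thus suffices to bound $\E u(X_\cK)-\E u(\Gamma/\sqrt s)$ for $u$ as in Claim~\ref{cl:smooth}.

We use the cumulant expansion. If $g:\C\to\C$ is smooth and its derivatives of order $q-1$ are H\"older continuous with exponent $p-q+1\in(0,1]$ and constant $M$, then
\begin{equation}\label{eq:cumulant}
\E\big[\xi\,\partial g(\xi)+\bar\xi\,\bar\partial g(\xi)\big]=\sum_{2\le a+b<q}\frac{(a+b)\kappa_{a,b}}{a!\,b!}\,\E\big[\partial^a\bar\partial^bg(\xi)\big]+O(M).
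\end{equation}
For polynomials of degree less than $q$ this is an identity, namely the recursion between moments and cumulants. In general, subtract from $g$ its Taylor polynomial of degree $q-1$ at $0$. The derivatives of order $j<q$ of the remainder are $O(M|w|^{p-j})$, and $\E|\xi|^p<\infty$.

Let $x_\tau=\sqrt\tau X_\cK+\sqrt{(1-\tau)/s}\,\Gamma$, with independent summands. For $k\in\cK$, apply \eqref{eq:cumulant} to $u(x_\tau)$ as a function of $\xi_k$. By Claim~\ref{cl:smooth}, its derivatives of order $j\le q$ are at most $C(\tau R_{t_k}/n)^{j/2}$. Interpolating between $j=q-1$ and $j=q$, we may take $M=C(\tau R_{t_k}/n)^{p/2}$. Together with Gaussian integration by parts, this gives
\begin{align*}
\frac{\rm d}{{\rm d}\tau}\E u(x_\tau)={}&\sum_{2\le j=a+b<q}\frac{j\,\kappa_{a,b}}{2\,a!\,b!}\,\frac{\tau^{j/2-1}}{n^{j/2}}\,\E\sum_{k\in\cK}\zeta^{(a-b)k}h_{a,b}(t_k)\\
&-\frac1s\,\E\int_0^1h_{1,1}(t)\dd t+O\Big(\sum_k(R_{t_k}/n)^{p/2}\Big),
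\end{align*}
where $h_{a,b}$ is evaluated at $x=x_\tau$. The last term is $O(\Delta^2)$ by \eqref{eq:Rt}. For the others we use Claims~\ref{cl:tame}(iii) and~\ref{cl:smooth}. As $\kappa_{1,1}=1$, the term $(a,b)=(1,1)$ cancels the integral up to $O(RL/n)$. A term whose cumulant is not visible is $O((RL/n)^{j/2})$; this includes $(2,0)$ and $(0,2)$. A visible term of order $j\ge3$ vanishes unless $j\ge1+p/2$, and in that case it is at most
\[
Cn^{1-j/2}R^{(j-1)/2}+C(RL/n)^{j/2}\le C\big(n(R/n)^{j-1}\big)^{1/2}+CRL/n\le C(\Delta+RL/n).
\]
Integrating over $\tau\in[0,1]$ proves the claim.
\end{proof}

\begin{fact}[Strassen~\cite{Str}]\label{fact:strassen}
Let $X,X'$ be random vectors in a Euclidean space, and let $\mathcal A^\delta$ denote the closed $\delta$-neighborhood of $\mathcal A$. If $\P(X\in\mathcal A)\le\P(X'\in\mathcal A^\delta)+\eps$ for all closed $\mathcal A$, then there is a coupling with $\P(|X-X'|>\delta)\le\eps$.
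\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Let $\delta=n^{-A-1}$. For closed $\mathcal A\subset V$, let $\Phi$ be the convolution of the indicator of $\mathcal A^\delta$ with an isotropic Gaussian of total variance $(\delta/n)^2$. This is a test function, with $K$ independent of $\mathcal A$, and
\[
\one_{\mathcal A}-n^{-2}\le\Phi\le\one_{\mathcal A^{2\delta}}+n^{-2}.
\]
By Claim~\ref{cl:compare} and Fact~\ref{fact:strassen}, we can couple $X$ and $\Gamma$ so that $|X-\Gamma|\le2\delta$ with high probability. Sampling the coefficients given $X$, and $B$ given $\Gamma$, extends this to a coupling of $F_n$ and $G$. By \eqref{eq:Gbound} and the law of large numbers for $\sum|\xi_k|$, with high probability $F_n^*$ and $G^*$ are $Cn$-Lipschitz on $\D_R$. So the bound on the net extends to $\D_R$.
\end{proof}

\subsection{From functions to roots}
Call an entire function $g$ \emph{stable} if
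\[
\|g\|_{R+2}\le n,\qquad|g^*|\ge n^{-7}\ \text{ on }\partial\D_R,\qquad|g^*|+|(g')^*|\ge n^{-7}\ \text{ on }\D_R .
\]

\begin{claim}\label{cl:stable}
Let $1\le R\le n^{1-2/p}$. With high probability, every entire $g$ with $\|g-G\|_{R+2}\le n^{-7}$ is stable.
\end{claim}
\begin{proof}
By \eqref{eq:Gbound}, with high probability $\|G^{(j)}\|_{R+2}\le n/2$ for $j\le2$. For $|z|\le R$ and $x=\Re z$, the variance of $G^*(z)$ is at least $c/R$. The covariance matrix of $(G^*(z),(G')^*(z))$ has determinant
\[
\frac12\int_0^1\!\!\int_0^1(t-t')^2e^{2x(t+t')-4\max(x,0)}\dd t\dd t'\ge cR^{-4}.
\]
Put $\eps=n^{-6}$ and take a union bound over nets of mesh $\eps/n^2$. The probability that $|G^*|\le2\eps$ at some net point of $\partial\D_R$ is at most $C(Rn^2/\eps)R\eps^2=o(1)$. The probability that $|G^*|+|(G')^*|\le2\eps$ at some net point of $\D_R$ is at most $C(Rn^2/\eps)^2R^4\eps^4=o(1)$. So $G$ satisfies both lower bounds with $n^{-6}$ in place of $n^{-7}$. Cauchy's estimate for $(g-G)'$ completes the proof.
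\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $A\ge8$ large, and use Lemma~\ref{lem:coupling} to arrange that $\|F_n-G\|_{R+2}\le n^{-A}$ with high probability. By Claim~\ref{cl:stable}, all the functions $G+\tau(F_n-G)$ with $\tau\in[0,1]$ are then stable. As $\tau$ varies, their zeros in $\D_R$ stay simple, do not meet the boundary, and move with speed at most $n^{7-A}$. Thus, with high probability,
\begin{equation}\label{eq:match}
d_\infty(\cZ_R(F_n),\cZ_R(G))\le n^{7-A},
\end{equation}
and the common number $N$ of zeros is at most $n$. This proves (b).

For (a) we may again assume that $R\ge n^{1/2-1/p}$. For a finite multiset $\Lambda$, let $\Lambda^\eps$ be obtained by adding to each point an independent standard complex Gaussian multiplied by $\eps$. We will find an absolute constant $C_1$ such that, with $\eps=n^{-C_1}$,
\begin{equation}\label{eq:insensitive}
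\TV\big(\cZ_R(g),\cZ_R(g)^\eps\big)\to0\qquad\text{for }g=F_n\text{ and for }g=G .
\end{equation}
This suffices, because \eqref{eq:match} with $A\ge C_1+8$ gives $\TV(\cZ_R(F_n)^\eps,\cZ_R(G)^\eps)\to0$.

\smallskip
\emph{Step 1: a perturbation that barely changes the law.} For $0\le k<n$ put
\[
g_k(z)=\frac{\mathsf b_kv}{\sqrt n}\,\zeta^ke^{zt_k}\quad\text{if }g=F_n,\qquad g_k(z)=\sqrt n\,\zeta^k\int_{t_k}^{t_{k+1}}e^{zt}\dd t\quad\text{if }g=G .
\]
For $x\in\R^n$ let $g_{[x]}=g+\sum_kx_kg_k$. In the first case this shifts each $U_k$ in \eqref{eq:split} by $x_k$. In the second it shifts $B$ by a path of Cameron--Martin norm $|x|$. So if $\gamma$ is an independent standard Gaussian vector in $\R^n$, then $\TV(g,g_{[\delta\gamma]})\le Cn\delta$. It is enough to prove \eqref{eq:insensitive} for $g_{[\delta\gamma]}$, for some $\delta\le n^{-2}$.

Condition on the coupled pair $(F_n,G)$ and on $(\mathsf b_k)$. We may assume that the high probability events above hold, that $(R+2)\max|B|\le n$, and that any $L$ consecutive indices contain a pair with $\mathsf b_k=\mathsf b_{k+1}=1$. For $|x|\le n^{-8}$ the function $g_{[x]}$ is stable. Its zeros in $\D_R$ are therefore the coordinates of a smooth map $\Psi(x)\in\C^N$. Write $\Psi(0)=(\alpha_1,\ldots,\alpha_N)$. Implicit differentiation gives
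\[
\frac{\partial\Psi_i}{\partial x_k}(0)=-\frac{g_k(\alpha_i)}{g'(\alpha_i)},\qquad\|\Psi''(x)\|\le n^{C_0},
\]
where $C_0\ge2$ is an absolute constant.

\smallskip
\emph{Step 2: the zeros can be moved in every direction.} We show that the real-linear map $\Psi'(0):\R^n\to\C^N$ has a right inverse of norm at most $n^3$. For a unit vector $(c_i)\in\C^N$, consider the tame function
\[
h(t)=\sum_{i=1}^Nc_i\,\frac{e^{\alpha_it}}{g'(\alpha_i)} .
\]
Suppose first that $g=G$. As $G(\alpha_i)=0$, we may define
\[
\beta_i(t)=\int_t^1e^{\alpha_i(\tau-t)}\dd B(\tau)=-\int_0^te^{\alpha_i(\tau-t)}\dd B(\tau).
\]
Using the first expression if $\Re\alpha_i\le0$, and the second otherwise, we get $|\beta_i|\le n$. Exchanging the order of integration gives $\int_0^1\beta_i(t)e^{zt}\dd t=G(z)/(z-\alpha_i)$. Hence $\int_0^1\beta_ih=c_i$, and $\|h\|_\infty\ge n^{-3/2}$. Passing from $G$ to $F_n$ changes $h$ by at most $n^{C-A}$ with an absolute $C$, by stability and \eqref{eq:match}. For large $A$ we thus have $\|h\|_\infty\ge n^{-2}$ in both cases.

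Let $t_*$ maximize $|h|$. By Claim~\ref{cl:tame}(ii), $h(t)=(1+o(1))h(t_*)$ for $|t-t_*|\le2L/n$. Choose $k$ with $t_k,t_{k+2}$ in this range and $\mathsf b_k=\mathsf b_{k+1}=1$. Since $\zeta\notin\R$, we have $\max(|\Re w|,|\Re\zeta w|)\ge c|w|$ for all $w$. Therefore
\[
\max_{l\in\{k,k+1\}}\Big|\Re\sum_ic_i\frac{\partial\Psi_i}{\partial x_l}(0)\Big|\ge cn^{-1/2}\|h\|_\infty\ge n^{-3}.
\]
So the adjoint of $\Psi'(0)$ is bounded below by $n^{-3}$, and the required right inverse $M$ exists.

\smallskip
\emph{Step 3: linearization.} Take $\delta=n^{-C_0-7}$. For $|y|\le n$ we have $\Psi(\delta y)=\Psi(0)+\delta\Psi'(0)T(y)$, where
\[
T(y)=y+\delta^{-1}M\big(\Psi(\delta y)-\Psi(0)-\delta\Psi'(0)y\big).
\]
On this ball, $|T(y)-y|\le n^{-2}$ and $\|T'(y)-{\rm Id}\|\le n^{-2}$. Hence $T$ is injective, its Jacobian is $1+O(1/n)$, and the ratio of the Gaussian densities at $T(y)$ and at $y$ is $1+O(1/n)$. By a change of variables, the conditional law of $\Psi(\delta\gamma)$ is within $o(1)$ in total variation of that of $\Psi(0)+\delta\Psi'(0)\gamma$. The latter is Gaussian, with covariance at least $\delta^2n^{-6}\,{\rm Id}$. Adding independent noise of size $\eps=\delta n^{-4}$ to its $N\le n$ coordinates changes its law by $O(n^{-1/2})$. This proves \eqref{eq:insensitive}.
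\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\noindent
In this section $F_n$ and $G$ are coupled arbitrarily. The constants $C$ do not depend on the parameters $M$, $\lambda$ and $\delta$ introduced below, although the rates in $o(1)$ may. We write $o_\P(1)$ for a variable that tends to $0$ in probability.

\subsection{The roots determine the function up to a multiplier}

\begin{lemma}\label{lem:multiplier}
Let $R_0\to\infty$ with $R_0\le\min(R,n)$ and $R_0n^{-2A}\log^4n\to0$. Fix $M\ge1$. On $\mathcal E_n$, outside an event of probability at most $Ce^{-M/6}+o(1)$, there is an analytic function $m$ on $\D_{R_0}$ with
\[
0<|m|\le e^M\ \text{ on }\D_{R_0/2},\qquad\int_{-R_0}^{R_0}|F_n(iy)-m(iy)G(iy)|^2\dd y=o(1).
\]
\end{lemma}
\begin{proof}
With high probability $F_n\not\equiv0$, $G$ has no zero on $\partial\D_{R_0}$, $\max|B|\le n$, and $|G^*|\ge n^{-3}$ at every point of $\Z[i]\cap\D_{2R_0}$. By \eqref{eq:Gbound} and Jensen's formula, a disk of radius $x\in[1,3R_0]$ centered in $\D_{R_0+1}$ then contains at most $C(x+\log n)$ zeros of $G$.

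Let $\alpha_i'$ be the zeros of $G$ in $\D_{R_0}$, and let $\alpha_i$ be the zeros of $F_n$ matched to them on $\mathcal E_n$. Put
\[
\widetilde F(z)=F_n(z)\prod_i\frac{z-\alpha_i'}{z-\alpha_i},\qquad m=\widetilde F/G .
\]
Then $m$ is analytic on $\overline{\D_{R_0}}$ and has no zero in $\D_{R_0/2}$. Given $|z|\le R_0$, there is a circle around $z$, of radius at most $1$, which stays at distance $c/\log n$ from all the $\alpha_i$. For $w$ on this circle, a dyadic decomposition gives $\sum_i|w-\alpha_i|^{-1}\le C\log^2n$. So the product is $1+O(n^{-A}\log^2n)$ there, and the maximum principle gives
\begin{equation}\label{eq:tilde}
|\widetilde F(z)-F_n(z)|\le Cn^{-A}\log^2n\cdot F^\sharp(z),\qquad F^\sharp(z)=\max_{|w-z|\le1}|F_n(w)| .
\end{equation}
Let $\sigma(z)^2=\E|G(z)|^2$. For $|z|\le n$ and $|w-z|\le2$ we have $\E|F_n(w)|^2\le C\sigma(z)^2$, so $\E F^\sharp(z)^2\le C\sigma(z)^2$ by subharmonicity. As $\sigma(iy)=1$, the integral bound follows from \eqref{eq:tilde} and Markov's inequality.

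By \eqref{eq:tilde} we also have $|m|\le Q:=2F^\sharp/|G|$. Whatever the coupling,
\[
\E\,Q(z)^{1/2}\le\Big(2\,\E\frac{F^\sharp(z)}{\sigma(z)}\cdot\E\frac{\sigma(z)}{|G(z)|}\Big)^{1/2}\le C .
\]
Let $\bar Q$ be the average of $\log^+Q$ over $\partial\D_{R_0}$. Jensen's inequality gives $\E e^{\bar Q/2}\le C$, and the Poisson formula gives $\log|m|\le3\bar Q$ on $\D_{R_0/2}$. Finally, $\P(3\bar Q>M)\le Ce^{-M/6}$.
\end{proof}

\subsection{A statistic that no multiplier can imitate}
Fix a smooth, real, even function $\chi$ supported in $(-\frac14,\frac14)$ such that $\psi(x)=\int\chi(y)e^{ixy}\dd y$ satisfies $\psi\ge0$, $\psi(0)>0$ and $\int\psi^2=1$. A normalized convolution square of a bump function will do. For $\rho=\rho_n\to\infty$ define
\[
Y_g(t)=\frac1{\sqrt\rho}\int\chi(y/\rho)\,g(iy)\,e^{-iyt}\dd y,\qquad\mu_{a,b}(g)=\int_\R Y_g(t)^a\,\overline{Y_g(t)}^{\,b}\dd t .
\]
With $\ell=n/\rho$ we have
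\[
Y_{F_n}(t)=\frac1{\sqrt\ell}\sum_{k=0}^n\xi_k\zeta^k\psi(\rho(t_k-t)),\qquad Y_G(t)=\sqrt\rho\int_0^1\psi(\rho(\tau-t))\dd B(\tau).
\]
These are smooth versions of the block sums from the introduction. Fix $a,b$ with $a+b=r\ge3$, and set
\[
S(g)=\sqrt\rho\,\big(\mu_{a,b}(g)-\one_{a=b}\,a!\,\mu_{1,1}(g)^a\big).
\]
Note that $S(xg)=x^rS(g)$ for $x>0$. Let $\mathcal M$ be the set of analytic functions on $\D_\rho$ bounded by $1$.

\begin{lemma}\label{lem:null}
There are random variables $W_n\ge0$ with $\E W_n\le C$ such that, with high probability, $\sup_{m\in\mathcal M}|S(mG)|\le W_n$. Moreover, $\E\sup_{m\in\mathcal M}\max_{0\le k\le n}|Y_{mG}(t_k)|\le C\sqrt{\log n}$.
\end{lemma}
\begin{proof}
For $m\in\mathcal M$ write $m(iy)=\sum_jm_j(y/\rho)^j$, with $|m_j|\le1$. Then $Y_{mG}=\sum_jm_jY_j$, where
\[
Y_j(t)=\sqrt\rho\int_0^1\psi_j(\rho(\tau-t))\dd B(\tau),\qquad\psi_j(x)=\int y^j\chi(y)e^{ixy}\dd y .
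\]
By the choice of support, $|\psi_j(x)|\le C2^{-j}(1+|x|)^{-2}$. The second assertion follows from the usual bound for a maximum of Gaussians, summed over $j$.

Next, $|\E Y_j(t)\overline{Y_{j'}(t')}|\le C2^{-j-j'}\Theta(t,t')$, where
\[
\Theta(t,t')=\rho\int_0^1(1+\rho|\tau-t|)^{-2}(1+\rho|\tau-t'|)^{-2}\dd\tau .
\]
We have $\Theta\le C$ and $\iint_{\R^2}\Theta\le C/\rho$. In Wick's formula for a covariance, every pairing contains a pair joining the two factors. Hence
\[
\Var\Big(\int_\R Y_{j_1}\cdots Y_{j_a}\bar Y_{j_{a+1}}\cdots\bar Y_{j_r}\dd t\Big)\le\frac C\rho\,4^{-j_1-\dots-j_r}.
\]
Summing the standard deviations over $j_1,\ldots,j_r$, we obtain
\begin{equation}\label{eq:uniform}
\E\sup_{m\in\mathcal M}|\mu_{a,b}(mG)-\E\mu_{a,b}(mG)|\le C/\sqrt\rho,
\end{equation}
and likewise for $\mu_{1,1}$. For deterministic $m$, the variable $Y_{mG}(t)$ is a rotation-invariant complex Gaussian. Its variance is bounded, and is within $C/\rho$ in $L^1(\R)$ of $\sigma_m^2\one_{[0,1]}(t)$, where $\sigma_m^2=\int|\sum_jm_j\psi_j|^2\le C$. Therefore
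\[
\E\mu_{a,b}(mG)=\one_{a=b}\,a!\,\sigma_m^{2a}+O(1/\rho),\qquad\E\mu_{1,1}(mG)=\sigma_m^2+O(1/\rho).
\]
The main terms cancel in $S(mG)$. So the first assertion follows from \eqref{eq:uniform}, on the high probability event that the supremum for $\mu_{1,1}$ is at most $1$.
\end{proof}

\begin{lemma}\label{lem:signal}
Suppose that $p=2r-2$ is admissible and $\kappa_{a,b}$ is visible. Let $\rho=\lambda n^{1-2/p}$ with $\lambda>0$ fixed, and put $c_0=\int\psi^r>0$. Then
\[
S(F_n)=c_0\kappa_{a,b}\lambda^{p/4}+N_n+o_\P(1),\qquad S(G)=N_n'+o_\P(1),
\]
where $N_n,N_n'$ are centered and have variance at most $C$ for large $n$. Moreover, on an event where a random function $g$ satisfies $\int_{-\rho}^\rho|F_n(iy)-g(iy)|^2\dd y=o(1)$, we have $S(g)=S(F_n)+o_\P(1)$.
\end{lemma}
\begin{proof}
We have $n\ell^{-p/2}=\lambda^{p/2}$, so $n\P(|\xi|>\sqrt\ell)\to0$. For the first assertion we may therefore replace $\xi$ by $\xi\one_{|\xi|\le\sqrt\ell}$. The cumulants $\tilde\kappa_{a',b'}$ of the truncated variable satisfy, with $j=a'+b'$,
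\begin{equation}\label{eq:trunc}
\ell^{1-j/2}|\tilde\kappa_{a',b'}|\le C\quad(1\le j\le2r),\qquad\ell^{1-j/2}|\tilde\kappa_{a',b'}-\kappa_{a',b'}|\le C\ell^{1-p/2}\quad(1\le j\le r).
\end{equation}
Note that $\ell^{1-p/2}=\lambda^{p/2}/\rho$. The corresponding cumulant of $Y(t)=Y_{F_n}(t)$ is
\[
\ell^{1-j/2}\,\tilde\kappa_{a',b'}\cdot\frac1\ell\sum_{k=0}^n\zeta^{(a'-b')k}\psi(k/\ell-\rho t)^j .
\]
The Fourier transform of $\psi^j$ has compact support. By Poisson summation, for large $\ell$ the last factor, summed over all $k\in\Z$, equals $\int\psi^j$ if $\zeta^{a'-b'}=1$ and equals $0$ otherwise. Restricting to $0\le k\le n$ multiplies this value by $\one_{[0,1]}(t)$, up to an error $O((1+\rho\operatorname{dist}(t,\{0,1\}))^{-2})$. The integral of this error is $O(1/\rho)$. By admissibility, the only non-zero visible cumulant of $\xi$ of order less than $r$ is $\kappa_{1,1}=1$. Expressing moments through cumulants now gives
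\[
\E\mu_{a,b}(F_n)=\one_{a=b}\,a!+c_0\kappa_{a,b}\,\ell^{1-r/2}+o(\rho^{-1/2}),\qquad\E\mu_{1,1}(F_n)=1+o(\rho^{-1/2}).
\]
Here $\sqrt\rho\,\ell^{1-r/2}=\lambda^{p/4}$.

The covariance of $Y^a\bar Y^b$ at $t$ and at $t'$ is a sum of products of cumulants, and in each product some cumulant involves both $t$ and $t'$. By \eqref{eq:trunc}, that cumulant is at most $C\ell^{-1}\sum_k\psi(\rho(t_k-t))\psi(\rho(t_k-t'))$, and the others are bounded. Integrating in $t$ and $t'$ gives $\Var\mu_{a,b}(F_n)\le C/\rho$, and likewise for $\mu_{1,1}$. So the expansion of $S(F_n)$ holds with
\[
N_n=\sqrt\rho\,\big(\mu_{a,b}-\E\mu_{a,b}-\one_{a=b}\,a\cdot a!\,(\mu_{1,1}-\E\mu_{1,1})\big).
\]
The expansion of $S(G)$ follows in the same way from the proof of Lemma~\ref{lem:null} with $m=1$.

For the last assertion, Plancherel's theorem and Cauchy--Schwarz give
\begin{equation}\label{eq:Yclose}
\|Y_g-Y_{F_n}\|_{L^2}=o(\rho^{-1/2}),\qquad\|Y_g-Y_{F_n}\|_{L^\infty}=o(1).
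\end{equation}
The Marcinkiewicz--Zygmund inequality gives $\E|Y_{F_n}(t)|^p\le C(\E|Y_{F_n}(t)|^2)^{p/2}$. So the $L^2$ and $L^p$ norms of $Y_{F_n}$ are bounded in probability, and by \eqref{eq:Yclose} so are those of $Y_g$. Since $p=2(r-1)$,
\[
|\mu_{a,b}(g)-\mu_{a,b}(F_n)|\le C\|Y_g-Y_{F_n}\|_{L^2}\big(\|Y_g\|_{L^p}+\|Y_{F_n}\|_{L^p}\big)^{r-1}=\rho^{-1/2}\,o_\P(1).
\]
The same holds for $\mu_{1,1}$, and we are done.
\end{proof}

\subsection{Non-universality}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Choose a visible $\kappa_{a,b}\ne0$ of order $r$. Fix $M$ and $\lambda$, let $\rho=\lambda n^{1-2/p}$, and apply Lemma~\ref{lem:multiplier} with $R_0=2\rho$. Then $e^{-M}m\in\mathcal M$. By Lemmas~\ref{lem:null} and~\ref{lem:signal}, on $\mathcal E_n$ and outside an event of probability $Ce^{-M/6}+o(1)$,
\[
c_0|\kappa_{a,b}|\lambda^{p/4}\le|N_n|+e^{rM}W_n+1 .
\]
Markov's inequality gives $\limsup\P(\mathcal E_n)\le Ce^{-M/6}+Ce^{rM}\lambda^{-p/4}$. Let $\lambda\to\infty$ and then $M\to\infty$.
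\end{proof}
\noindent
At the critical scale, the signal is no larger than the possible effect of the multiplier. We separate the two by passing to a smaller window.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Suppose that $\P(\mathcal E_n)\to1$ and that, along a subsequence, $R\ge R_0:=\lambda_0n^{2/3}$ with $\lambda_0>0$. Take $a=b=2$. Fix a small $\delta>0$, put $\rho=\delta R_0$ and $M=\delta^{-1/4}$, and let $m$ be given by Lemma~\ref{lem:multiplier}.

For $g=F_n$ or $g=G$ and $|y|,|y'|\le R_0$, we have $\E|g(iy)|^2=1+O(1/n)$. Summing geometric series shows that the covariance of $|g(iy)|^2$ and $|g(iy')|^2$ is $O((1+|y-y'|)^{-2}+1/n)$. So the averages of $|g(iy)|^2$ over $[\rho,2\rho]$ and over $[-2\rho,-\rho]$ tend to $1$ in probability. By Lemma~\ref{lem:multiplier} and the mean value theorem, after discarding an event of probability $o(1)$, these two intervals contain points $y_+$ and $y_-$ with $|m(iy_\pm)|=1+o(1)$.

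The harmonic function $M-\log|m|$ is non-negative on $\D_{R_0/2}$ and at most $2M$ at $iy_+$. Harnack's inequality and interior derivative estimates give $|(\log m)''|\le CM/R_0^2$ on $\D_{R_0/4}$. Hence, on $\D_\rho$, the function $\log m$ is within $CM\delta^2$ of its affine interpolant at $iy_\pm$. As $\log|m(iy_\pm)|=o(1)$, this interpolant is $i\varphi+xz+o(1)$ with $\varphi,x\in\R$. Thus
\[
m(z)=e^{i\varphi+xz}\big(1+C\delta^{7/4}m_1(z)\big)\quad\text{on }\D_\rho,\qquad m_1\in\mathcal M .
\]
Multiplying $g$ by $e^{i\varphi+xz}$ replaces $Y_g(t)$ by $e^{i\varphi}Y_g(t-x)$, and so does not change $S(g)$. The map $\tau\mapsto S((1+\tau m_1)G)$ is a polynomial of degree at most four, bounded by $16W_n$ on $[-1,1]$. Its derivative there is at most $CW_n$. It follows that $|S(mG)-S(G)|\le C\delta^{7/4}W_n$.

By Lemma~\ref{lem:signal}, outside an event of probability $Ce^{-M/6}+o(1)$ we now have
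\[
\big|c_0\kappa_{2,2}(\delta\lambda_0)^{3/2}+N_n-N_n'\big|\le C\delta^{7/4}W_n+o(1).
\]
Take expectations, using that $N_n-N_n'$ is centered, and apply Cauchy--Schwarz on the exceptional event. Letting $n\to\infty$ gives
\[
c_0|\kappa_{2,2}|(\delta\lambda_0)^{3/2}\le C\delta^{7/4}+C\exp(-\delta^{-1/4}/12),
\]
which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Decreasing $\beta$, we may assume that $1-2/p<\beta<\min(1,2A)$. Let $R_0=2\rho=n^\beta$, and choose $p'>p$ with $\beta>1-2/p'$. Call an index $k$ \emph{large} if $|\xi_k|>n^{1/p'}$. Since $\E|\xi|^p=\infty$, the expected number $\nu_n$ of large indices tends to infinity along a subsequence. Along it, with high probability, there are at least $\nu_n/2$ large indices.

The variable $Y_{F_n}(t_k)-\ell^{-1/2}\psi(0)\zeta^k\xi_k$ is centered, has bounded variance and is independent of $\xi_k$. So the expected number of large $k$ for which its modulus exceeds $\log n$ is $o(\nu_n)$. As $\ell^{-1/2}n^{1/p'}$ grows like a positive power of $n$, we get $\max_k|Y_{F_n}(t_k)|\ge n^c$ with high probability along the subsequence.

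On the other hand, Lemma~\ref{lem:multiplier} and Cauchy--Schwarz give $\|Y_{F_n}-Y_{mG}\|_{L^\infty}=o(1)$. With Lemma~\ref{lem:null}, this shows that $\max_k|Y_{F_n}(t_k)|\le e^M\log n$ on $\mathcal E_n$, outside an event of probability $Ce^{-M/6}+o(1)$. Hence $\liminf\P(\mathcal E_n)\le Ce^{-M/6}$ for every $M$.
\end{proof}

\end{document}
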